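# Analytic bounds on the concurrent effects of ALP-photon and ALP-electron couplings at colliders and beam dumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Limits on axion-like particles (ALPs) are usually quoted for one coupling at a time, and their modification by a second coupling has been studied numerically. We derive inequalities that carry single coupling limits over to the whole plane of ALP-photon and ALP-electron couplings, for any relative phase. For beam dumps, we obtain the high-energy production amplitude with both couplings without the Weizsäcker-Williams approximation. In the standard description of a thick target, we then prove that its interference term is at most a fraction $\sqrt{7\alpha/9\pi}<4.3\%$ of the incoherent yield, for every ALP mass and lifetime. This holds for the full amplitude when there is no angular cut, and for arbitrary cuts in the Weizsäcker-Williams approximation. Consequently, a lifetime that a background-free search excludes at 95% C.L. for each coupling alone is excluded at 94% C.L. for every mixture. We also bound the concurrent yield from both sides using only the edges of the two single coupling exclusion regions, and obtain a limit on the product of the couplings. At colliders, we show that the 2026 Belle II limit on the photon coupling of a narrow ALP holds for any electron coupling if $m_a\ge3.91$ GeV, and weakens by at most an explicit factor at lower masses.

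## 1 Introduction

The Peccei-Quinn solution of the strong CP problem predicts a light pseudoscalar, the axion [1]. Axion-like particles (ALPs) have interactions of the same form, but their masses and couplings are unrelated. Between an MeV and ten GeV, they are constrained by beam dumps such as E137 and NA64 [2–4] and by the electron-positron collider experiments BaBar and Belle II [5, 6]. These limits are normally given for one coupling, although ultraviolet (UV) models generate several.

Liu, Luo and Song [7] recast these four experiments with the ALP-photon and ALP-electron couplings both present. At a set of benchmark masses, they found that the second coupling changes the cross-section, the branching ratios and the lifetime, and that it reopens some excluded regions. They concluded that the concurrent limits do not follow simply from two single coupling studies.

Related analyses cover invisible decays [8], three-photon events at Belle II [9] and an optical dump [10]. For electron beam dumps, the closest later works are refs. [11, 12]. Ref. [11] includes the momentum dependence of the loop-induced photon vertex in leptophilic models, and evaluates the interference numerically in the improved Weizsäcker-Williams (IWW) approximation. Ref. [12] simulates the full electromagnetic shower for two benchmark models, and omits the interference because the two amplitudes peak in different parts of phase space. To our knowledge, no bound on this interference has been established that is uniform in mass, lifetime and coupling ratio. Without one, a cancellation somewhere in parameter space is not ruled out.

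There are also general recasting methods. ALPINIST [13] tabulates simulated yields in mass and width and rescales them to a given model. DarkCast [14] fits an effective proper-time interval to the two edges of a published dark photon limit. We borrow both ideas: we compare models at equal width, and we take the edges as input. The difference is that we obtain two-sided inequalities, which need neither a simulation nor an assumed proper-time distribution.

In this study, we show that the concurrent problem does reduce to the two single coupling problems, with a controlled error. The main step is the interference bound of eq. (4.16). Only a part of the electron's virtual photon flux can interfere with ALP bremsstrahlung, and this part has no collinear logarithm. In a thick target, the same electron also produces a much larger flux of real photons, which do not interfere. The comparison can be made electron by electron, so the development of the shower drops out.

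Section 2 sets up the model, and Section 3 relates it to UV models and bounds the momentum dependence of the photon vertex. Section 4 derives the collider and beam dump results. Section 5 concludes.

## 2 Low energy ALP model in terms of width and branching ratio

We use the effective interactions of ref. [7],

$$
\mathcal L\supset-\frac14 g_\gamma\,aF_{\mu\nu}\tilde F^{\mu\nu}+\frac12 g_e\,\partial_\mu a\,\bar e\gamma^\mu\gamma_5e ,\tag{2.1}
$$

where $g_\gamma$ and $g_e$ are the effective on-shell couplings. Loops can give them a relative phase, which we leave arbitrary. We write $m\equiv m_e$ and take $m_a>2m$. At tree level, the second term is equivalent to a pseudoscalar coupling $y=mg_e$. The partial widths are

$$
\Gamma_\gamma=\frac{|g_\gamma|^2m_a^3}{64\pi},\qquad \Gamma_e=\frac{|y|^2m_a\beta_a}{8\pi},\qquad \beta_a=\sqrt{1-4m^2/m_a^2},\tag{2.2}
$$

and we assume that there are no other decay channels. We trade the two magnitudes for the total width $\Gamma=\Gamma_\gamma+\Gamma_e$ and the branching ratio $B=\Gamma_\gamma/\Gamma$.

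Consider a search that accepts both final states equally, as assumed for E137 and NA64 in ref. [7]. Let $N_\gamma(\Gamma)$ and $N_e(\Gamma)$ be its yields for an ALP of total width $\Gamma$ with only the photon coupling or only the electron coupling. The production amplitude is linear in the couplings, and the decay probability depends on them only through $\Gamma$. Therefore

$$
N=\hat N+N_{\rm int},\qquad \hat N=B\,N_\gamma(\Gamma)+(1-B)\,N_e(\Gamma),\tag{2.3}
$$

where $N_{\rm int}$ is the interference term. If a constant $\rho$ satisfies

$$
|N_{\rm int}|\le2\rho\sqrt{B(1-B)N_\gamma N_e},\tag{2.4}
$$

then the inequality of arithmetic and geometric means gives

$$
(1-\rho)\hat N\le N\le(1+\rho)\hat N .\tag{2.5}
$$

Positivity alone gives $\rho=1$, which excludes nothing. Our task is to find a small $\rho$.

If the dielectron efficiency is a constant multiple $\eta$ of the diphoton efficiency, one has instead $\hat N=[B+\eta(1-B)][BN_\gamma+(1-B)N_e/\eta]$. The coefficients of $N_\gamma$ and $N_e$ then add up to at least one, because $\eta+1/\eta\ge2$. Thus $\hat N\ge\min(N_\gamma,N_e)$ for every $\eta$. We set $\eta=1$ below.

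## 3 UV models and the loop-induced photon vertex

A UV model fixes $B$ and the relative phase. In the KSVZ-like model of ref. [7], $g_e$ arises at one loop and $B$ is close to one. In the DFSZ-like model, lepton loops give [11]

$$
|g_\gamma|=\frac{\alpha}{\pi}|g_e|\,\Big|\sum_\ell\xi_\ell f^2(\xi_\ell)\Big|,\qquad \xi_\ell=\frac{4m_\ell^2}{m_a^2},\tag{3.1}
$$

where $f=\arcsin\xi^{-1/2}$ for $\xi\ge1$ and $f=\pi/2+i\,{\rm arcosh}\,\xi^{-1/2}$ for $\xi<1$. The normalization (2.1) requires the prefactor $\alpha/\pi$, whereas ref. [7] uses $\alpha/4\pi$. Our results hold for all $B$, so they apply to both models as long as only the two decay channels are open.

The electron loop also makes the photon vertex momentum dependent. Let $G(Q^2)$ be the vertex with one photon of spacelike virtuality $Q^2$, so that $G(0)=g_\gamma$. The one-loop result [11, 15] can be written as

$$
|G(Q^2)-g_\gamma|=\frac{\alpha}{\pi}|g_e|\,\xi\,\frac{\big|Q^2f^2(\xi)-m_a^2\,{\rm arsinh}^2(Q/2m)\big|}{m_a^2+Q^2},\tag{3.2}
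$$

with $\xi=\xi_e$. Define $\chi_a={\rm arsinh}\,\xi^{-1/2}$. Since arsinh is increasing and concave, ${\rm arsinh}^2(Q/2m)\le\chi_a^2(1+Q^2/m_a^2)$. The fraction in eq. (3.2) is therefore at most $|f|^2+\chi_a^2\le\pi^2/4+2\chi_a^2$. Using eq. (2.2), we find for all $Q^2$

$$
\frac{|G-g_\gamma|^2m_a^3}{64\pi}\le b^2\,\Gamma_e,\qquad b=\frac{\alpha}{\pi}\sqrt{\frac{\xi}{2\beta_a}}\Big(\frac{\pi^2}{4}+2\chi_a^2\Big).\tag{3.3}
$$

Because $\sqrt\xi\,\chi_a^2=\chi_a^2/\sinh\chi_a<1.11$, one has $b<0.007$ for $m_a\ge2$ MeV.

When production proceeds through $G$, the coefficient $B$ of $N_\gamma$ in eq. (2.3) is replaced by a number no smaller than $\max(0,\sqrt B-b\sqrt{1-B})^2\ge B-b$. Hence

$$
\hat N\ge(1-b)\min(N_\gamma,N_e),\tag{3.4}
$$

where $N_\gamma$ and $N_e$ are still the tree-level yields. Except where we invoke eq. (3.4), we use constant couplings as in ref. [7]. Loops of heavier particles are always treated as constants.

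## 4 Concurrent limits at colliders and beam dump experiments

### 4.1 Electron positron colliders

The three tree-level diagrams for $e^+e^-\to\gamma a$ give

$$
\begin{aligned}
\frac{d\sigma}{dc}=\frac{\alpha(1-r)}{8s\beta}\bigg\{&\frac{|g_\gamma|^2s(1-r)^2}{8}\,(2-\beta^2+\beta^2c^2)-\frac{4m(1-r)}{\zeta}\,{\rm Re}(yg_\gamma^*)\\
&+\frac{4|y|^2}{(1-r)^2\zeta}\Big[1+r^2-\frac{2r(1-\beta^2)}{\zeta}\Big]\bigg\},
\end{aligned}\tag{4.1}
$$

where $c$ is the cosine of the center-of-mass photon angle, $r=m_a^2/s$, $\beta^2=1-4m^2/s$ and $\zeta=1-\beta^2c^2$. This is the crossed form of the $e\gamma\to ea$ matrix element in ref. [7], and its massless limit agrees with ref. [9]. Integrated over all angles, it produces $\ln(s/m^2)$ where the total cross-section in ref. [7] has $\ln4$.

Since $\zeta\ge1-\beta^2$, the square bracket is at least $(1-r)^2$. Comparing the middle term with the other two, we obtain the analogue of eq. (2.4) at each angle, with

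$$
\rho^2\le\frac{8m^2}{s\,\zeta\,(2-\beta^2+\beta^2c^2)}\le\frac{8m^2}{s(1-c^4)} .\tag{4.2}
$$

The Belle II selection [6] at $\sqrt s=10.58$ GeV has $|c|<0.93$, so $\rho<3\times10^{-4}$ for every ALP mass. In the rest of this subsection we drop the interference, together with corrections of order $m^2/s$.

At equal partial widths, $|y|^2=|g_\gamma|^2m_a^2/(8\beta_a)$. The ratio of the last term of eq. (4.1) to the first is then

$$
\frac{\kappa}{\beta_a(1-c^4)}\ge\kappa,\qquad \kappa=\frac{4r(1+r^2)}{(1-r)^4}=\frac12\bigg[\Big(\frac{1+r}{1-r}\Big)^4-1\bigg].\tag{4.3}
$$

The inequality holds at each angle, and a spin-zero decay does not depend on the production mechanism. It therefore survives any selection efficiency.

Let $X=|g_\gamma|^2$ and $Y=8\beta_a|y|^2/m_a^2$, so that $B=X/(X+Y)$. Denote by $\bar g$ the single coupling limit from the three-photon search. Denote by $\tilde g$ the limit on $|g_\gamma|$ from an $e^+e^-\gamma$ search, for a state produced through the photon coupling and decaying only to electrons. For a prompt resonance narrower than the mass resolution, every allowed point satisfies

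$$
B\,(X+\kappa Y)\le\bar g^2,\qquad(1-B)(X+\kappa Y)\le\tilde g^2 .\tag{4.4}
$$

The first condition reads $X[B+\kappa(1-B)]\le\bar g^2$. Thus, **for any electron coupling**,

$$
|g_\gamma|\le\frac{\bar g}{\sqrt{\min(1,\kappa)}} .\tag{4.5}
$$

Promptness is no extra restriction here, because a point violating eq. (4.5) decays faster than one at the published limit. We have $\kappa\ge1$ when $r\ge(3^{1/4}-1)/(3^{1/4}+1)$, which is the case for $m_a\ge3.91$ GeV.

The new Belle II limit reaches $\bar g\sim10^{-4}\ {\rm GeV}^{-1}$ and was derived for $B=1$ [6]. It applies to every $B$ after multiplication by the factor in table 1.

| $m_a$ [GeV] | 0.3 | 1 | 2 | 3 | $\ge3.91$ |
|---|---|---|---|---|---|
| Factor | 18 | 5.2 | 2.5 | 1.5 | 1 |

**Table 1.** Upper bound on the factor by which an electron coupling can weaken the Belle II limit on $|g_\gamma|$, from eq. (4.5).

For $\kappa<1$, the dielectron search improves this result. The two conditions (4.4) bound $X$ by

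$$
\frac{\bar g^2}{B+\kappa(1-B)}\qquad\text{and}\qquad\frac{\tilde g^2B}{(1-B)[B+\kappa(1-B)]} .
$$

The first decreases with $B$, the second increases, and they cross at $B=\bar g^2/(\bar g^2+\tilde g^2)$. The second condition also implies $\kappa Y\le\tilde g^2$. We obtain

$$
|g_\gamma|^2\le\bar g^2\,\frac{\bar g^2+\tilde g^2}{\bar g^2+\kappa\tilde g^2},\qquad|g_e|^2\le\frac{m_a^2\,\tilde g^2}{8\beta_a\kappa\,m^2}\qquad(\kappa<1).\tag{4.6}
$$

The case $\kappa>1$ follows from the symmetry $X\leftrightarrow\kappa Y$, $\bar g\leftrightarrow\tilde g$, $\kappa\to1/\kappa$ of eq. (4.4). This symmetry explains why ref. [7] found that BaBar and Belle II exchange roles between $m_a=1$ and $5$ GeV.

### 4.2 ALP production in electron beam dumps

We now calculate $eZ\to eZa$ in the Born approximation, at leading order in masses and transverse momenta over energies. We use the light-front method of refs. [16, 17]. The nucleus provides a static potential energy with Fourier transform $4\pi\alpha V(Q^2)$. Here $V=F(Q^2)/Q^2$, and $F$ is the elastic form factor including the charge $Z$. We need only that $V$ is positive and non-increasing, which is true for the screened form factor used in refs. [7, 18].

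The incoming electron has energy $E$ and defines the longitudinal axis. The ALP has energy $xE$ and transverse momentum $\mathbf k$. The nucleus supplies transverse momentum $\mathbf q$, so the outgoing electron carries $-\mathbf l$, with $\mathbf l=\mathbf k-\mathbf q$. We define

$$
\begin{gathered}
\vec K=(\mathbf k,mx),\quad \vec K'=(\mathbf k-x\mathbf q,mx),\quad\vec L=(\mathbf l,mx),\quad\vec W=(mx\,\mathbf q,-\mathbf l\cdot\mathbf q),\\
\mu^2=(1-x)m_a^2,\quad D=\vec K^2+\mu^2,\quad D'=\vec K'^2+\mu^2,\quad\Delta=\vec L^2,\quad\vec U=\frac{\vec K'}{D'}-\frac{\vec K}{D}.
\end{gathered}\tag{4.7}
$$

The momentum transfer is $Q^2=q^2+q_L^2$, where

$$
q_L=\frac1{2E}\Big[\frac{k^2+m_a^2}{x}+\frac{l^2+m^2}{1-x}-m^2\Big]\ge\frac{m_a^2}{2xE}.\tag{4.8}
$$

With $p^+=p^0+p^3$, $P_\pm=(1\pm\sigma_3)/2$ and a two-spinor $\chi$, the chiral components of the light-front spinors are

$$
u_{R,L}=\frac{p^+P_\pm+mP_\mp\pm(\boldsymbol\sigma\cdot\mathbf p)P_\pm}{\sqrt{p^+}}\,\chi .
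$$

Take $u=u(p^+,\mathbf 0)$ and $u'=u((1-x)p^+,-\mathbf l)$. Direct multiplication gives the following matrices between the two-spinors:

$$
\begin{gathered}
\bar u'\gamma^+u=2p^+\sqrt{1-x},\qquad\bar u'\gamma_5u=\frac{\vec\sigma\cdot\vec L}{\sqrt{1-x}},\\
j^i\equiv\bar u'\Big(\gamma^i-\frac{l^i\gamma^+}{xp^+}\Big)u=-\frac{(2-x)l^i+ix\sigma_3\epsilon^{ji}l^j-mx^2\sigma^i\sigma_3}{x\sqrt{1-x}} .
\end{gathered}\tag{4.9}
$$

In the two bremsstrahlung diagrams, the Coulomb vertex reduces to $\gamma^+/2$. Since $(\gamma^+)^2=0$, each propagator numerator can be replaced by a sum over on-shell spinors.

- For emission before the scattering, the denominator is $-D/x$, the Coulomb vertex gives $2(1-x)E$, and the ALP vertex gives $y\,\vec\sigma\cdot\vec K/\sqrt{1-x}$.
- For emission after the scattering, these factors are $D'/[x(1-x)]$, $2E$ and $y\,\vec\sigma\cdot\vec K'/\sqrt{1-x}$.

In the third diagram, the electron emits a photon of virtuality $-\Delta/(1-x)$. The ALP couples to the product of this photon's magnetic field and the nuclear electric field. This gives $g_\gamma\,xE\,\epsilon^{ij}j^iq^j$, where eq. (4.9) yields

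$$
\epsilon^{ij}j^iq^j=-\frac{i\,\big[x\,\vec\sigma\cdot\vec W-i(2-x)\,\mathbf l\times\mathbf q\big]}{x\sqrt{1-x}} .
$$

Up to an overall phase and the sign convention for $g_\gamma$, the sum of the three diagrams is

$$
\mathcal M=4\pi\alpha V E\sqrt{1-x}\,\bigg\{2xy\,\vec\sigma\cdot\vec U+\frac{g_\gamma}{\Delta}\Big[x\,\vec\sigma\cdot\vec W-i(2-x)\,\mathbf l\times\mathbf q\Big]\bigg\}.\tag{4.10}
$$

The flux and phase space factor is $dx\,d^2k\,d^2q/[(2\pi)^5\,8E^2x(1-x)]$. After the spin average,

$$
\frac{d\sigma}{dx\,d^2k\,d^2q}=\frac{\alpha^2V^2(Q^2)}{16\pi^3x}\bigg[x^2\Big|2y\,\vec U+g_\gamma\frac{\vec W}{\Delta}\Big|^2+|g_\gamma|^2(2-x)^2\frac{(\mathbf l\times\mathbf q)^2}{\Delta^2}\bigg].\tag{4.11}
$$

By charge conjugation, the same expression holds for positrons.

From eq. (4.7), we have $(\vec K-\vec K')^2=x^2q^2$, $\vec K\cdot\vec W=mxq^2$ and $\vec K'\cdot\vec W=mx(1-x)q^2$. It follows that

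$$
\vec U^2=\frac{x^2q^2}{DD'}-\mu^2\Big(\frac1D-\frac1{D'}\Big)^2,\qquad\vec U\cdot\vec W=mxq^2\Big(\frac{1-x}{D'}-\frac1D\Big).\tag{4.12}
$$

No expansion in $\mathbf q$ has been made. As a check, take $\mathbf q\to0$ and average over its direction. The square bracket of eq. (4.11), divided by $xq^2$, becomes

$$
|g_\gamma|^2\frac{(2-2x+x^2)k^2+m^2x^4}{x\Delta^2}-\frac{4mx^3\,{\rm Re}(yg_\gamma^*)}{D\Delta}+4|y|^2x^3\,\frac{D^2-2\mu^2k^2}{D^4}.
$$

With $\tilde u=-D/x$, this reproduces all three coupling structures of the IWW integrand in ref. [7]. At $k=0$ it is a perfect square, which vanishes for a suitable ratio of couplings. This process alone therefore admits no bound $\rho<1$ that is valid for every acceptance.

### 4.3 Bound on the interference in a thick target

A thick target also contains real bremsstrahlung photons, which produce ALPs by Primakoff conversion. They are standard in studies of the photon coupling [2, 4, 12], but are absent from the yield formula of ref. [7]. We make two further assumptions, both common in beam dump calculations.

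First, the probability $w\ge0$ of registering an ALP depends only on its momentum and on $\Gamma$. This neglects the size of the shower compared with the distance to the detector.

Second, the target contains the shower, which is described in the complete screening approximation [18]. A photon then travels on average $9/7$ radiation lengths. An electron emits $\phi(x,\mathbf l)\,dx\,d^2l$ photons per radiation length, with

$$
\phi(x,\mathbf l)=\frac{m^2x}{\pi\Delta^2}\bigg[2-2x+x^2-4(1-x)\frac{m^2x^2l^2}{\Delta^2}\bigg]\ge\frac{m^2x^3}{\pi\Delta^2}.\tag{4.13}
$$

The inequality follows from $4m^2x^2l^2\le\Delta^2$. In particular, $\int d^2l\,\phi\ge x$.

Let $dT$ be the track-length distribution of all electrons and positrons in energy and direction, multiplied by the density of nuclei. We leave it arbitrary, so it includes all shower generations and multiple scattering. The yield from real photons is

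$$
N_P=\frac97\int dT\,dx\,d^2l\;\phi\int d\sigma_P\,w,\qquad d\sigma_P=\frac{\alpha|g_\gamma|^2}{8\pi}\,q^2V^2(Q_P^2)\,d^2q ,\tag{4.14}
$$

where $d\sigma_P$ is the Primakoff cross-section [19], $Q_P^2=q^2+(m_a^2/2xE)^2$, and again $\mathbf k=\mathbf l+\mathbf q$.

The bremsstrahlung and interference yields from eq. (4.11) are

$$
\begin{gathered}
N_b=\big\langle4x^2|y|^2\vec U^2\big\rangle,\qquad N_{\rm int}=\Big\langle4x^2\,{\rm Re}(yg_\gamma^*)\frac{\vec U\cdot\vec W}{\Delta}\Big\rangle,\\
\langle\,\cdots\rangle\equiv\int dT\,dx\,d^2k\,d^2q\,\frac{\alpha^2V^2(Q^2)}{16\pi^3x}\,w\,(\cdots).
\end{gathered}\tag{4.15}
$$

**Our main result is**

$$
\boxed{\;|N_{\rm int}|\le2\rho_0\sqrt{N_bN_P},\qquad\rho_0=\sqrt{\frac{7\alpha}{9\pi}}\simeq0.0425\;}\tag{4.16}
$$

for any mass, width and relative phase, in either of two cases:

- **(i)** The full cross-section (4.11) is used, and $w$ does not depend on the ALP direction.
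- **(ii)** The IWW approximation is used, and $w$ is arbitrary.

These cases contain the treatments of NA64 and E137 in ref. [7], respectively. For the full cross-section with an angular cut, the bound holds with $\rho_0$ replaced by $\rho_0/\sqrt A$. Here $A=N_P/\bar N_P$ is the angular acceptance of the Primakoff signal, and $\bar N_P$ is eq. (4.14) with $w$ replaced by its supremum $\bar w$ over directions.

Both proofs use the same comparison. Eq. (4.8) gives $Q^2\ge Q_P^2$, and $V$ is non-increasing. Hence, for any function $h\ge0$,

$$
\big\langle x^2|g_\gamma|^2q^2h\big\rangle\le\int dT\,dx\,d^2l\int d\sigma_P\,w\,\frac{\alpha x}{2\pi^2}\,h .\tag{4.17}
$$

*Case (i).* Let $\vec q=(\mathbf q,0)$. Since $\vec K=\vec L+\vec q$ and $\vec K'=\vec L+(1-x)\vec q$, the vector $\vec U$ lies in the plane spanned by $\vec L$ and $\vec q$. Only the projection $\vec W_\parallel$ of $\vec W$ onto this plane can interfere.

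We have $\vec W\cdot\vec L=0$ and $\vec W\cdot\vec q=mxq^2$. The component of $\vec q$ orthogonal to $\vec L$ has squared length $q^2(m^2x^2+l^2\sin^2\varphi)/\Delta$, where $\varphi$ is the angle between $\mathbf l$ and $\mathbf q$. Therefore

$$
\frac{\vec W_\parallel^2}{\Delta^2}=q^2h_1,\qquad h_1=\frac{m^2x^2}{\Delta\,(m^2x^2+l^2\sin^2\varphi)} .\tag{4.18}
$$

The Cauchy-Schwarz inequality gives $N_{\rm int}^2\le4N_b\langle x^2|g_\gamma|^2q^2h_1\rangle$. We apply eq. (4.17), replace $w$ by $\bar w$, and integrate over $\mathbf l$ at fixed $\mathbf q$:

$$
\int d^2l\;h_1=\int_0^\infty l\,dl\,\frac{2\pi mx}{(l^2+m^2x^2)^{3/2}}=2\pi .\tag{4.19}
$$

The interfering part of the virtual photon flux is thus at most $\alpha x/\pi$ per unit $x$. The real flux in eq. (4.14) is at least $9x/7$. It follows that

$$
\langle x^2|g_\gamma|^2q^2h_1\rangle\le\frac{7\alpha}{9\pi}\,\bar N_P=\frac{\rho_0^2}{A}\,N_P .
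$$

This proves the bound for general $A$, and case (i) is $A=1$.

*Case (ii).* In the IWW approximation, $q_L$ is evaluated at $\mathbf q=0$ and only the leading terms of eq. (4.12) are kept. At fixed $\mathbf k$, the measure in eq. (4.15) is then independent of the direction of $\mathbf q$. Denoting the average over this direction by a bar,

$$
\vec U\cdot\vec W=-\frac{mx^2q^2}{D},\qquad\overline{\vec U^2}=\frac{x^2q^2}{D^2}\Big(1-\frac{2\mu^2k^2}{D^2}\Big)\ge\frac{x^2q^2}{2D^2},\tag{4.20}
$$

where we used $D^2\ge4\mu^2k^2$. The Cauchy-Schwarz inequality now gives

$$
N_{\rm int}^2\le4\,\Big\langle\frac{2x^4|y|^2q^2}{D^2}\Big\rangle\,\big\langle x^2|g_\gamma|^2q^2h_2\big\rangle,\qquad h_2=\frac{2m^2x^2}{\Delta^2}.
$$

The first factor in angle brackets is at most $N_b$, by eq. (4.20). By eq. (4.13), we have $\alpha xh_2/(2\pi^2)\le(\alpha/\pi)\phi$ at every $x$ and $\mathbf l$. Eq. (4.17) then bounds the second factor by $\rho_0^2N_P$ for any $w$, which proves case (ii).

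An upper cutoff on $q$ in eq. (4.15) does not affect this argument. Neither does the further IWW replacement $\mathbf l\to\mathbf k$, if it is made in eqs. (4.14) and (4.15) alike.

Since $N_b\le(1-B)N_e$ and $N_P\le BN_\gamma$, we have established eq. (2.4) with $\rho=\rho_0$. Both proofs remain valid when $g_\gamma$ is replaced by $G(Q_P^2)$, which appears on both sides of eq. (4.17). For the virtual photon, the error in this replacement is an $\mathcal O(\alpha)$ correction to the amplitude proportional to $g_e$. We neglect it along with the other radiative corrections.

Finally, we consider production on atomic electrons. Resonant annihilation involves only $g_e$ at tree level, so it can be added to $N_e$ without changing $\rho$. Compton scattering and non-resonant annihilation each add a non-negative number of events, so exclusions derived without them remain valid.

If these two channels are included, let $N_e'$ and $N_\gamma'$ be their non-interference yields. The total interference is then at most

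$$
2\rho_0\sqrt{N_bN_P}+2\sqrt{N_e'N_\gamma'}\le2\sqrt{(N_b+N_e')(\rho_0^2N_P+N_\gamma')} .
$$

Eq. (2.4) thus holds with $\rho^2=\rho_0^2+f_e$, where $f_e$ is the share of these channels in the photon-only yield.

### 4.4 Exclusion regions from single coupling limits

With $\rho=\rho_0$, eq. (2.5) gives

$$
0.957\,\min\big[N_\gamma(\Gamma),N_e(\Gamma)\big]\le N\le1.043\,\max\big[N_\gamma(\Gamma),N_e(\Gamma)\big].\tag{4.21}
$$

For $m_a\ge2$ MeV, including the electron loop through eq. (3.4) lowers the first coefficient only to $0.95$.

A background-free search such as E137 excludes $N\ge N_0=3$ at 95% C.L., and $1-e^{-0.95\times3}>0.94$. Hence **a lifetime excluded at 95% C.L. for each coupling alone is excluded at 94% C.L. for every ratio and phase of the couplings.** Up to this small margin, a second coupling can reopen a point only by moving its lifetime out of the range excluded by both single coupling limits. Interference cannot create a blind direction.

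The functions $N_i(\Gamma)$, with $i=\gamma,e$, are usually not published. We now bound them using only the edges of the exclusion regions.

For decays in a finite volume, $w=\int d\tau\,\Gamma e^{-\Gamma\tau}\mathcal E(\tau)$. Here $\mathcal E\ge0$ is the efficiency for a decay at proper time $\tau$, which does not depend on $\Gamma$. Production supplies one more power of $\Gamma$, so

$$
N_i(\Gamma)=\Gamma^nH_i(\Gamma),\qquad H_i(\Gamma)=\int_{\tau_-}^{\tau_+}e^{-\Gamma\tau}\,d\nu_i(\tau),\tag{4.22}
$$

with $n=2$ and a positive measure $\nu_i$. The limits are $\tau_-=m_aL_{\rm sh}/p_{\max}$ and $\tau_+=m_a(L_{\rm sh}+L_{\rm dec})/p_{\min}$. The lengths $L_{\rm sh}$ and $L_{\rm dec}$ are those of the shield and decay region, and $[p_{\min},p_{\max}]$ is the accepted momentum range.

For the invisible signature of NA64, $w\propto e^{-\Gamma\tau}$, where $\tau$ is the proper time needed to leave a detector of length $L$. Eq. (4.22) then holds with $n=1$, $\tau_-=m_aL/p_{\max}$ and $\tau_+=m_aL/p_{\min}$.

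Fix one coupling and drop the index $i$. The edges $\Gamma_1<\Gamma_2$ of its exclusion interval determine $H(\Gamma_j)=N_0/\Gamma_j^n$. Define

$$
\lambda=\frac{\Gamma-\Gamma_1}{\Gamma_2-\Gamma_1},\qquad\bar z=\Big(\frac{\Gamma_1}{\Gamma_2}\Big)^n,\qquad z_\pm=e^{-(\Gamma_2-\Gamma_1)\tau_\pm},\qquad p=\frac{\bar z-z_+}{z_--z_+},
$$

and the two functions

$$
N^{(1)}=N_0\Big(\frac{\Gamma}{\Gamma_1}\Big)^n\bar z^{\,\lambda},\qquad N^{(2)}=N_0\Big(\frac{\Gamma}{\Gamma_1}\Big)^n\big[p\,z_-^\lambda+(1-p)\,z_+^\lambda\big].\tag{4.23}
$$

Then the single coupling yield satisfies

$$
N^{(2)}\le N\le N^{(1)}\quad\text{for }\Gamma_1\le\Gamma\le\Gamma_2,\qquad N^{(1)}\le N\le N^{(2)}\quad\text{otherwise}.\tag{4.24}
$$

To prove this, regard $e^{-\Gamma_1\tau}d\nu/H(\Gamma_1)$ as a probability measure. The variable $z=e^{-(\Gamma_2-\Gamma_1)\tau}$ lies in $[z_+,z_-]$ and has mean $\bar z$, so $0\le p\le1$. The ratio $H(\Gamma)/H(\Gamma_1)$ is the mean of $z^\lambda$.

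For $0\le\lambda\le1$, the function $z^\lambda$ is concave. Its mean is at most $\bar z^\lambda$ by Jensen's inequality, and at least the value at $\bar z$ of the chord joining the endpoints [20]. For other $\lambda$ the function is convex, and both inequalities reverse. This gives eq. (4.24).

A measure concentrated at $z=\bar z$ attains $N^{(1)}$, and one concentrated at the endpoints attains $N^{(2)}$. Neither bound can therefore be improved using only eq. (4.22) and the two edges.

Let $N_i^{\rm lo}$ and $N_i^{\rm hi}$ be the smaller and larger of the functions (4.23) for coupling $i$. Combining eqs. (2.5) and (4.24), we obtain for the whole coupling plane

$$
\boxed{\;(1-\rho)\big[BN_\gamma^{\rm lo}+(1-B)N_e^{\rm lo}\big]\le N\le(1+\rho)\big[BN_\gamma^{\rm hi}+(1-B)N_e^{\rm hi}\big]\;}\tag{4.25}
$$

A point is excluded if the left side exceeds $N_0$. It is allowed, for the production channels considered, if the right side is below $N_0$. At each mass the only inputs are the four edges and $\tau_\pm$. The photon-only limit used as input must include real photon conversion.

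The long-lifetime boundary is especially simple. Take $n=2$, and let $g_{\gamma,1}$ and $g_{e,1}$ be the couplings at the lower edges $\Gamma_{1,\gamma}$ and $\Gamma_{1,e}$. Define

$$
u_i=\frac{|g_i|^2}{g_{i,1}^2},\qquad R=\frac{\Gamma_{1,e}}{\Gamma_{1,\gamma}},\qquad\delta=\tau_+\max(\Gamma,\Gamma_{1,\gamma},\Gamma_{1,e}).
$$

By eq. (4.22), the ratio $H_i(\Gamma)/H_i(\Gamma_{1,i})$ lies between $e^{-\delta}$ and $e^{\delta}$. Therefore

$$
\begin{gathered}
(1-\rho)e^{-\delta}\,\Phi\le\frac N{N_0}\le(1+\rho)e^{\delta}\,\Phi,\\
\Phi=\Gamma\Big(\frac{\Gamma_\gamma}{\Gamma_{1,\gamma}^2}+\frac{\Gamma_e}{\Gamma_{1,e}^2}\Big)=u_\gamma^2+u_e^2+\Big(R+\frac1R\Big)u_\gamma u_e .
\end{gathered}\tag{4.26}
$$

The function $\Phi$ is quartic in the couplings. For $\rho=\rho_0$ and $\delta\ll1$, the curve $\Phi=1$ thus locates the boundary to a relative accuracy of $1.1\%+\delta/4$, along every ray in the coupling plane.

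Moreover, $\Phi\ge(1+R)^2u_\gamma u_e/R$, so every allowed point obeys

$$
|g_\gamma g_e|\le\frac{e^{\delta/2}}{\sqrt{1-\rho}}\;\frac{\sqrt R}{1+R}\;g_{\gamma,1}\,g_{e,1}.\tag{4.27}
$$

Ref. [7] left bounds on this product for future work. Since $\sqrt R/(1+R)\le1/2$, in the long-lifetime region the right side is at most about half the product of the separate limits. It is much smaller when $R$ is far from one, because one coupling can then drive the production while the other drives the decay.

## 5 Conclusions

We have shown that limits on concurrent ALP-photon and ALP-electron couplings follow from the single coupling limits, with explicit errors and without a scan over benchmarks.

At electron-positron colliders, the concurrent effect is bounded in terms of one function $\kappa$ of $m_a^2/s$. For a narrow ALP, the Belle II limit on the photon coupling holds for any electron coupling above 3.91 GeV. At lower masses it can weaken by no more than $\kappa^{-1/2}$.

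In electron beam dumps, the interference between bremsstrahlung and virtual photon conversion is at most 4.3% of the incoherent yield. At fixed lifetime, the concurrent yield is therefore a weighted average of the single coupling yields to that accuracy. This leads to the two-sided bound (4.25) and the product bound (4.27).

These results transfer existing limits and inherit their uncertainties. We have not recomputed the single coupling contours. The constant $\rho_0$ relies on the Born, high-energy and complete screening approximations. Beyond the IWW approximation, our bound in the presence of an angular cut is the weaker $\rho_0/\sqrt A$. Within these conditions, any improved single coupling analysis extends directly to all coupling ratios, including those of the KSVZ-like and DFSZ-like models.
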